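\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rD}{{\rm D}}
\newcommand{\rH}{{\rm H}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\Es}{E_{\rm sup}}
\newcommand{\Mn}{M$^{\natural}$}
\title{A Discrete-Concave Generalization of the Super-Stable and Strongly Stable Matching Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Super-stability and strong stability are solution concepts for matching markets with ties.
Under matroid constraints, their existence can be decided in polynomial time when each contract is used at most once.
We consider markets with $n$ contracts, each usable up to $N$ times, where each side has an integer-valued \Mn-concave valuation in which a single unit is worth at most $W$.
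We decide the existence of a super-stable or strongly stable allocation in $\min\{N,W\}\cdot{\rm poly}(n,\log N)$ steps, and we find one of minimum cost in time polynomial in $\min\{N,W\}$ and the input length.
In particular, both problems are polynomial-time solvable for two polymatroids with weak orders.
The factor $\min\{N,W\}$ is necessary in the oracle model, even with seven contracts.
When $N$ and $W$ are both written in binary, the existence problem is NP-complete for separable quadratic valuations with quotas.
\end{abstract}

\section{Introduction}

This paper concerns three ways of extending the stable matching problem of Gale and Shapley~\cite{GS62}.

The first is to allow ties.
Irving~\cite{I94} calls a matching \emph{super-stable} if no unmatched pair weakly prefers each other to their partners, and \emph{strongly stable} if no such pair exists in which at least one preference is strict.
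Neither kind of matching need exist.

The second is to replace quotas by matroids, as Fleiner~\cite{F03} did for strict preferences.
Kamiyama combined these two extensions.
He gave polynomial-time algorithms for super-stable common independent sets~\cite{K20} and, recently, for \emph{non-uniform stability}~\cite{K26}, in which each element is subject to one of Irving's two notions.

The third is to let a contract carry a quantity, such as hours or seats, written in binary.
Ba\"{\i}ou and Balinski~\cite{BB02} introduced this \emph{stable allocation problem}.
Eguchi, Fujishige, and Tamura~\cite{EFT03} extended it to \Mn-concave valuations, which express gross substitutability for several units.
Iwata and Yokoi~\cite{IY20} gave a strongly polynomial algorithm for two polymatroids with strict orders.

We determine the complexity of the problem that combines all three extensions.
It does not reduce to the matroid case by making $N$ copies of each contract: there would be exponentially many copies, and tied copies would block one another.
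Let $W$ be the largest value of a single unit.
The following results hold for non-uniform stability, and hence for both of Irving's notions.
\begin{itemize}
\item We find a stable allocation, or report that none exists, in $\min\{N,W\}\cdot{\rm poly}(n,\log N)$ steps (Theorem~\ref{thm:find}).
\item We minimize any linear cost over the stable allocations in time polynomial in $\min\{N,W\}$ and the input length (Theorem~\ref{thm:cost}).
\item Every oracle algorithm needs $\Omega(\min\{N,W\})$ queries on some instances with seven contracts. For explicit valuations with binary data, existence is NP-complete (Theorem~\ref{thm:hard}).
\end{itemize}
Thus the problem is tractable if either the quantities or the values are small, and it is hard when both are large.
For polymatroids with weak orders we have $W\le n$, and the number of steps for existence can be made independent of $N$ (Theorem~\ref{thm:poly} in Appendix~\ref{app}).
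This case contains the problems of \cite{K20,K26} and the integer version of the problem of \cite{IY20}.

\subsection{Related work}

Strong stability with a matroid on one side was treated in \cite{K22}.
For ordinary matchings, linear optimization is possible over stable~\cite{ILG87}, strongly stable~\cite{Ku18}, and super-stable matchings~\cite{HG21}.
Lattices of stable allocations were studied in \cite{AG03,MY15}, and Karzanov~\cite{Kar25} represented them by rotation posets, which have pseudo-polynomial size in general.
The papers \cite{IK26,Kar24} resolve ties by dividing quantities fairly, so that a solution always exists.
We know of no earlier algorithm for super-stable or strongly stable allocations in polymatroid intersection.
Fixed points of $\ell_1$-nonexpansive maps can now be approximated in polynomial time~\cite{L1,Lp}.
We do not use those results: under ties, one rejection can trigger several offers, so the map that we iterate can expand distances.

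Several ideas below have earlier sources.
The monotone map follows \cite{F03,K20}.
Moving many units around a cycle is the device of \cite{BB02,DM10,IY20}.
The second subroutine plays the role of Irving's critical set~\cite{I94}, and Lemma~\ref{lem:uncross} extends the classical decomposition lemma for stable marriages~\cite{Kn76}.

\section{Preliminaries}

Let $E$ be a set of $n$ \emph{contracts}, and let $N$ be a positive integer.
Define $X:=\{0,\dots,N\}^E$.
The symbols $\le$, $\vee$, $\wedge$ are understood coordinatewise on $E$, and $[u,u']$ is the set of integer vectors between $u$ and $u'$.
We write $\chi_e$ and $\chi_\Gamma$ for characteristic vectors, and $[P]\in\{0,1\}$ for the truth value of a statement $P$.

We add a dummy element $o$, and define $V:=E+o$ and $\chi_o:=0$.
For $x\in\mathbb Z^E$, define $|x|:=\sum_{e\in E}x(e)$ and $x(o):=-|x|$.
The distance between $x$ and $y$ is $\sum_{e\in V}|x(e)-y(e)|$.
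If $x\le u$, we call $e\in V$ \emph{free at $x$ under $u$} if $e=o$ or $x(e)<u(e)$.
In that case $x+\chi_e-\chi_g\le u$ for every $g\in V$.

Let $f\colon\mathbb Z^E\to\mathbb Z\cup\{-\infty\}$, and let $\dom f$ be the set on which $f$ is finite.
For $x\in\dom f$ and $e,g\in V$, define
\[
\Delta_f(x;e,g):=f(x+\chi_e-\chi_g)-f(x),\qquad
m_f(x,e):=\max_{g\in V-e}\Delta_f(x;e,g).
\]
The function $f$ is \emph{\Mn-concave} if the following holds~\cite{M03}.
\begin{description}
\item[(EX)] For all $x,y\in\dom f$ and $e\in V$ with $x(e)<y(e)$, some $g\in V$ with $x(g)>y(g)$ satisfies $\Delta_f(x;e,g)+\Delta_f(y;g,e)\ge0$.
\end{description}
We call $g$ a \emph{partner of $e$ for $(x,y)$}.
A \emph{valuation} is an \Mn-concave function with $f(0)=0$ and $\dom f\subseteq X$.
For $u\in\mathbb Z_+^E$, let $F_f(u):=\max\{f(y)\mid y\le u\}$, and let $\Ch_f(u)$ be the set of maximizers.

\subsection{Problem formulation}

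We are given valuations $f_\rD$ and $f_\rH$, for doctors and hospitals, and a subset $\Es\subseteq E$.
Each valuation may be the sum of the valuations of the agents on its side.
We abbreviate the subscripts $f_\rD,f_\rH$ to $\rD,\rH$.
Define $W:=\max\{1,\max_{e\in E}f_\rD(\chi_e),\max_{e\in E}f_\rH(\chi_e)\}$.

An \emph{allocation} is a vector $x\in\dom f_\rD\cap\dom f_\rH$.
For $B\subseteq E$, it is \emph{$B$-stable} if the following conditions hold.
\begin{description}
\item[(S0)] $m_\rD(x,o)<0$ and $m_\rH(x,o)<0$.
\item[(S1)] If $e\in E$ satisfies $m_\rD(x,e)\ge0$ and $m_\rH(x,e)\ge0$, then $e\notin B$ and $m_\rD(x,e)=m_\rH(x,e)=0$.
\end{description}
Condition (S0) says that each side loses by discarding a unit.
It is automatic for strictly increasing valuations.
In (S1), $m_{\rm S}(x,e)$ is the gain of side S from one more unit of $e$, possibly in exchange for a unit of another contract.
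Hence $B=E$ gives super-stability and $B=\emptyset$ gives strong stability.
From now on, \emph{stable} means $\Es$-stable.
A \emph{step} is an arithmetic operation or an evaluation of $f_\rD$ or $f_\rH$.

\subsection{Basics of \Mn-concave functions}

\Mn-concavity is preserved by positive scaling, adding a linear function, restriction to a box, direct sums, and the substitution $x\mapsto-x$.
Sums of concave functions of $\sum_{e\in Y}x(e)$ over a laminar family of sets $Y$ are \Mn-concave.
So is the function equal to $0$ on $\Ch_f(u)$ and to $-\infty$ elsewhere~\cite[Chapter~6]{M03}.
We use three known algorithms.
In the first two, the domains lie in $[-N,N]^E$, and a point of each domain is given.
\begin{description}
\item[(A1)] An \Mn-concave function can be maximized in ${\rm poly}(n,\log N)$ steps~\cite{Sh98}.
\item[(A2)] The sum of two integer-valued \Mn-concave functions can be maximized in time polynomial in $n$, $\log N$, and the bit length of their values~\cite{IMM05}.
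\item[(A3)] A submodular function on a family of sets closed under union and intersection can be minimized in polynomial time, given the smallest member, the largest member, and the smallest member containing each element~\cite[Section~49.3]{S03}.
\end{description}
In the rest of this subsection, $f$ is a valuation, and we omit the subscript $f$ where possible.

\begin{lemma}\label{lem:basic}
Let $x\in\dom f$ and $x\le u$.
\begin{enumerate}
\item[\rm(a)] $x\in\Ch(u)$ if and only if $m(x,e)\le0$ for every $e\in V$ that is free at $x$ under $u$.
\item[\rm(b)] Let $y\in\Ch(u)$ and $e\in V$. If $y(e)>x(e)$, then $m(x,e)\ge0$. If $y(e)\ge x(e)$, then $m(x,e)\ge m(y,e)$.
\item[\rm(c)] If $g,h\in V$ satisfy $m(x,g)\le0$ and $\Delta(x;g,h)=0$, then $m(x,h)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Necessity is clear.
For sufficiency, take $y\in\Ch(u)$ closest to $x$.
If $y\ne x$, some $e\in V$ has $x(e)<y(e)$, and $e$ is free at $x$.
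Its partner $g$ for $(x,y)$ is free at $y$ and has $\Delta(y;g,e)\ge0$.
Then $y+\chi_g-\chi_e$ is a closer maximizer, a contradiction.

(b) If $y(e)>x(e)$, a partner $g$ of $e$ for $(x,y)$ is free at $y$, so $\Delta(x;e,g)\ge-\Delta(y;g,e)\ge0$.
Next let $y(e)\ge x(e)$, and let $w=y+\chi_e-\chi_g\in\dom f$ with $g\ne e$.
A partner $l$ of $e$ for $(x,w)$ satisfies $w+\chi_l-\chi_e\le u$.
Hence $\Delta(x;e,l)\ge f(w)-f(w+\chi_l-\chi_e)\ge f(w)-f(y)$.

(c) We may assume $g\ne h$.
Let $x_1=x+\chi_g-\chi_h$, and let $x_2=x+\chi_h-\chi_l\in\dom f$ with $l\ne h$.
The partner of $h$ for $(x_1,x_2)$ is $g$ or $l$.
In either case $f(x_1)+f(x_2)\le f(x)+f(x+\chi_g-\chi_l)\le2f(x)$.
Thus $f(x_2)\le f(x)$.
\end{proof}

For $u\in X$ and $e\in E$, let $u^e$ be obtained from $u$ by setting the coordinate $e$ to $N$.
Define $\alpha_f(u),\beta_f(u)\in X$ by
\[
\alpha_f(u)(e):=\max\{y(e)\mid y\in\Ch(u^e)\},\qquad
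\beta_f(u)(e):=\min\{y(e)\mid y\in\Ch(u^e)\}.
\]

\begin{lemma}\label{lem:alpha}
The maps $\alpha$ and $\beta$ are nonincreasing.
Every $y\in\Ch(u)$ satisfies $u\wedge\beta(u)\le y\le\alpha(u)$.
Moreover, $y(e)=\alpha(u)(e)$ if and only if $m(y,e)<0$.
\end{lemma}
\begin{proof}
Let $u\le v$, $x\in\Ch(u^e)$, and $y\in\Ch(v^e)$, and suppose $x(e)<y(e)$.
Let $g$ be a partner of $e$ for $(x,y)$.
Since $e$ is free at $x$ under $u^e$ and $g$ is free at $y$ under $v^e$, both terms in (EX) are zero.
Hence $x(e)<\alpha(u)(e)$ and $y(e)>\beta(v)(e)$.
Choosing $x,y$ to attain the two maxima, or the two minima, proves monotonicity.

Now let $y\in\Ch(u)$.
If $y(e)<u(e)$, then $y\in\Ch(u^e)$ by Lemma~\ref{lem:basic}(a), so $y(e)\ge\beta(u)(e)$.
If $m(y,e)<0$, then $y\in\Ch(u^e)$, and $\alpha(u)(e)=y(e)$ by Lemma~\ref{lem:basic}(b).
Suppose $m(y,e)\ge0$.
If $y\in\Ch(u^e)$, one more unit of $e$ can be taken at no loss.
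Otherwise every member of $\Ch(u^e)$ exceeds $u(e)$ at $e$.
In both cases $\alpha(u)(e)>y(e)$.
\end{proof}

The next lemma is the only place where the size of the values is used.

\begin{lemma}\label{lem:potential}
Suppose $f(\chi_e)\le2W$ for all $e\in E$.
There is a nonincreasing function $\pi_f\colon X\to\{0,1,\dots,O(n^2W)\}$ such that $F_f$, $\alpha_f$, and $\beta_f$ are affine on $[u,u']$ whenever $u\le u'$ and $\pi_f(u)=\pi_f(u')$.
All four maps can be evaluated in ${\rm poly}(n,\log N)$ steps.
\end{lemma}
\begin{proof}
For a valuation $h$, define $\partial_gF_h(u):=F_h(u+\chi_g)-F_h(u)\ge0$.
We first show that $\partial_gF_h$ is nonincreasing.
Let $g,l\in E$, $x\in\Ch_h(u)$, and $y\in\Ch_h(u+\chi_g+\chi_l)$.
We need
\[
h(x)+h(y)\le F_h(u+\chi_g)+F_h(u+\chi_l).
\]
This is clear if $y\le u+\chi_l$.
Otherwise $y(g)>x(g)$, and a partner $k$ of $g$ for $(x,y)$ gives $x+\chi_g-\chi_k\le u+\chi_g$ and $y+\chi_k-\chi_g\le u+\chi_l$, as required.
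In particular, $\partial_gF_h(u)\le\max\{0,h(\chi_g)\}$.

Define $f_e^{\pm}(y):=2f(y)\pm y(e)$.
By Lemma~\ref{lem:basic}(a) and integrality, $\Ch_{f_e^\pm}(v)\subseteq\Ch_f(v)$ for every $v$.
Hence
\[
\alpha(u)(e)=F_{f_e^+}(u^e)-2F_f(u^e),\qquad
\beta(u)(e)=2F_f(u^e)-F_{f_e^-}(u^e).
\]
Let $\pi_f(u)$ be the sum of $\partial_gF_h(v)$ over all $g\in E$ and all pairs $(h,v)$ of the forms $(f,u)$, $(f,u^e)$, and $(f_e^\pm,u^e)$.
If $\pi_f(u)=\pi_f(u')$, each summand is constant on $[u,u']$, which gives affinity.
Evaluation uses (A1).
\end{proof}

\section{Algorithm}

A \emph{state} is a triple $(B,a,b)$ with $\Es\subseteq B\subseteq E$, $a,b\in X$, and $b(e)=N$ for all $e\notin B$.
The vector $a$ records offers and $b$ records rejections.
An allocation $x$ is \emph{compatible} with the state if
\begin{itemize}
\item $x$ is $B$-stable and $x\le b$, and
\item every $e\in E$ with $x(e)<a(e)$ has $m_\rH(x,e)\le0$, with strict inequality if $e\in B$.
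\end{itemize}
The stable allocations are exactly those compatible with $(\Es,0,N\chi_E)$.

The hospitals break ties in favor of $B$.
That is, they use the valuation
\[
f_B(y):=2f_\rH(y)-\sum_{e\in E\setminus B}y(e),
\]
and we abbreviate the subscript $f_B$ to $B$. Thus
\begin{equation}\label{eq:deltaB}
\Delta_B(x;e,g)=2\Delta_\rH(x;e,g)-[e\in E\setminus B]+[g\in E\setminus B].
\end{equation}
A state is \emph{closed} if $a\ge\alpha_\rD(b)$ and $b(e)\le\beta_B(a)(e)$ for all $e\in B$.

\subsection{First subroutine}

This subroutine fixes $B$ and closes the state.
Let $z$ list the $d=n+|B|$ numbers $a(e)$ for $e\in E$ and $N-b(e)$ for $e\in B$.
Let $\Phi(z)$ list the corresponding numbers $\alpha_\rD(b)(e)$ and $N-\beta_B(a)(e)$.
By Lemma~\ref{lem:alpha}, $\Phi$ is a nondecreasing map of $\{0,\dots,N\}^d$ to itself.
Starting from the input, the iteration $z\leftarrow z\vee\Phi(z)$ therefore ends at the least closed vector $z^*$ above the input.
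This can take a number of iterations proportional to $N$, so we accelerate it.

Define $\sigma(z):=\pi_\rD(b)-\pi_B(a)$.
By Lemma~\ref{lem:potential}, $\sigma$ is nondecreasing and takes $O(n^2W)$ values.
Moreover, $\Phi$ is affine on $[z,z']$ whenever $z\le z'$ and $\sigma(z)=\sigma(z')$.

\begin{lemma}\label{lem:cycle}
Given $z_0$, let $z_j:=z_{j-1}\vee\Phi(z_{j-1})$ for $j=1,\dots,d+1$.
Suppose $z_{d+1}\ne z_d$ and $\sigma(z_{d+1})=\sigma(z_0)$.
Then we can find $z\in\{z_1,\dots,z_d\}$ and distinct coordinates $i_1,\dots,i_r$ such that, with $i_0:=i_r$, every $w\ge z$ with $\sigma(w)=\sigma(z_0)$ satisfies
\begin{equation}\label{eq:cycle}
\Phi(w)(i_j)\ge z(i_j)+(w-z)(i_{j-1})+[j=1]\qquad(j=1,\dots,r).
\end{equation}
\end{lemma}
\begin{proof}
Call a coordinate $i$ \emph{active at time $j$} if $z_j(i)>z_{j-1}(i)$.
For a coordinate $i'$ that is active at some time, let $A(i,i'):=\Phi(z_0+\chi_{i'})(i)-\Phi(z_0)(i)$, a nonnegative integer.
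If $i$ is active at time $j\ge2$, then $\Phi(z_{j-1})(i)>\Phi(z_{j-2})(i)$.
By affinity, some $i'$ active at time $j-1$ has $A(i,i')\ge1$.
Going back from time $d+1$, we obtain $k_1,\dots,k_{d+1}$ such that $k_j$ is active at time $j$ and $A(k_j,k_{j-1})\ge1$.
Choose $p<q$ with $k_p=k_q$ and $k_p,\dots,k_{q-1}$ distinct.
Let $(i_1,\dots,i_r):=(k_p,\dots,k_{q-1})$ and $z:=z_{q-1}$.

We have $z=z_0\vee\Phi(z_{q-2})$ and $z(i_j)>z_0(i_j)$.
Hence $z(i_j)=\Phi(z_{q-2})(i_j)\le\Phi(z)(i_j)$.
The inequality is strict for $i_1=k_q$, which is active at time $q$.
Finally, $\Phi$ is affine and nondecreasing on $[z_0,w]$, and its slopes in direction $i_{j-1}$ are $A(\cdot,i_{j-1})$.
This gives \eqref{eq:cycle}.
\end{proof}

\begin{algorithm}[ht]
Let $z_0$ represent the input state.\\
Compute $z_j:=z_{j-1}\vee\Phi(z_{j-1})$ for $j=1,\dots,d+1$.\\
If $z_{d+1}=z_d$, then output $z_d$ and halt.\\
If $\sigma(z_{d+1})>\sigma(z_0)$, then set $z_0:=z_{d+1}$ and go to Line 2.\\
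Find $z$ and $\Gamma=\{i_1,\dots,i_r\}$ by Lemma~\ref{lem:cycle}.\\
By binary search, find the largest $\lambda$ such that $z+\lambda\chi_\Gamma\in\{0,\dots,N\}^d$ and $\sigma(z+\lambda\chi_\Gamma)=\sigma(z_0)$.\\
Set $z_0:=z+\lambda\chi_\Gamma$ and go to Line 2.
\caption{Closing a state}\label{alg:close}
\end{algorithm}

\begin{lemma}\label{lem:close}
Algorithm~\ref{alg:close} outputs $z^*$ after $O(\min\{nN,n^2W\})$ executions of Line~2.
\end{lemma}
\begin{proof}
For correctness it suffices to show that $z_0\le z^*$ is maintained, and only Line~7 needs an argument.
Let $w:=z^*\wedge(z+\lambda\chi_\Gamma)$ and $\delta_j:=(w-z)(i_j)$.
Since $z^*\ge\Phi(z^*)\ge\Phi(w)$, inequality \eqref{eq:cycle} gives $\delta_j\ge\min\{\lambda,\delta_{j-1}+[j=1]\}$.
If some $\delta_j$ is less than $\lambda$, then going backward around the cycle shows that all of them are.
Summing the inequalities then gives $0\ge1$.
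Thus $w=z+\lambda\chi_\Gamma\le z^*$.

Each return to Line~2 increases $z_0$, which gives the bound $O(nN)$.
For the other bound, consider the execution of Line~2 that follows Line~7, and suppose that $\sigma$ stays constant during it.
By \eqref{eq:cycle} and induction on $j\le r$, its $j$th iterate is at least $z(i_j)+\lambda+1$ at $i_j$.
Its $r$th iterate is then at least $z+(\lambda+1)\chi_\Gamma$, contrary to the choice of $\lambda$.
Hence $\sigma$ increases at least once in every two executions.
\end{proof}

\subsection{Second subroutine}

The \emph{excess} of a pair $(y,y')$ is $\sum_{e\in E}\max\{0,y(e)-y'(e)\}$.
This subroutine finds a pair of minimum excess in $\Ch_\rD(b)\times\Ch_B(a)$.
In the variables $(y,-y')$, both the constraint and the negated excess are \Mn-concave functions.
Hence (A1) and (A2) find such a pair in ${\rm poly}(n,\log N)$ steps.

If the state is closed, Lemma~\ref{lem:alpha} shows that all $y\in\Ch_\rD(b)$ and $y'\in\Ch_B(a)$ satisfy
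\begin{equation}\label{eq:closed}
y\le a\wedge b,\qquad y'(e)\ge\min\{a(e),b(e)\}\quad(e\in B).
\end{equation}

\subsection{Description of algorithm}

The main algorithm is Algorithm~\ref{alg:main}.
By \eqref{eq:closed}, the contract $e$ in Line~3 is not in $B$.
Thus each subroutine is called at most $n+1$ times, and the total number of steps is $\min\{N,W\}\cdot{\rm poly}(n,\log N)$.

\begin{algorithm}[ht]
Replace the current state $(B,a,b)$ by the output of Algorithm~\ref{alg:close}.\\
Find $(y,y')\in\Ch_\rD(b)\times\Ch_B(a)$ of minimum excess.\\
If $y(e)>y'(e)$ for some $e\in E$, then set $B:=B+e$ and go to Line 1.\\
If $y$ is an allocation compatible with the input state, then output $y$. Otherwise output {\bf null}.
\caption{Finding an allocation compatible with a given state}\label{alg:main}
\end{algorithm}

\section{Correctness}

The algorithm enlarges $B$ and $a$ and decreases $b$, so it creates no new compatible allocation.
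We show that it also loses none.
The following consequence of \eqref{eq:deltaB} is used repeatedly.
Let $x$ be compatible with $(B,a,b)$, let $g=o$ or $x(g)<a(g)$, and let $h\in V-g$. Then
\begin{equation}\label{eq:star}
\Delta_B(x;g,h)\le0,\quad\text{with equality only if $g,h\in E\setminus B$ and $m_\rH(x,g)=0$}.
\end{equation}

\begin{lemma}\label{lem:first}
Every allocation $x$ that is compatible before Line~1 of Algorithm~\ref{alg:main} is compatible after it.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:close}, it suffices to consider one update $z\leftarrow z\vee\Phi(z)$.
If $x(e)<\alpha_\rD(b)(e)$, Lemma~\ref{lem:basic}(b) gives $m_\rD(x,e)\ge0$.
By (S1), $m_\rH(x,e)\le0$, strictly if $e\in B$.
So the increase of $a$ is harmless.

Next suppose that $e\in B$ and that $y\in\Ch_B(a^e)$ has $y(e)<x(e)$.
Let $g$ be a partner of $e$ for $(y,x)$.
Then $\Delta_B(y;e,g)\le0$, and $\Delta_B(x;g,e)<0$ by \eqref{eq:star}.
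This contradicts (EX), so $x(e)\le\beta_B(a)(e)$.
\end{proof}

\begin{lemma}\label{lem:second}
Let the state be closed, let $(y,y')$ have minimum excess, and let $y(e)>y'(e)$.
Then every compatible $x$ has $m_\rD(x,e)>0$.
Consequently $m_\rH(x,e)<0$, and $x$ is compatible with $(B+e,a,b)$.
\end{lemma}
\begin{proof}
Define $Q:=\{g\in E\mid m_\rD(x,g)\le0\}$.
We remove all excess on $Q$ without changing the pair on $E\setminus Q$.
By minimality, this proves $e\notin Q$.

Among the members of $\Ch_\rD(b)$ that agree with $y$ on $E\setminus Q$, let $w$ be closest to $x$.
Suppose $w(g)>x(g)$ for some $g\in Q$, and let $h$ be a partner of $g$ for $(x,w)$.
Both $\Delta_\rD(x;g,h)$ and $\Delta_\rD(w;h,g)$ are nonpositive, so both are zero.
By Lemma~\ref{lem:basic}(c), $h\in Q+o$.
Then $w+\chi_h-\chi_g$ is a closer choice, a contradiction.
Together with \eqref{eq:closed}, this gives $w\le x\wedge a$ on $Q$.

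Among the members of $\Ch_B(a)$ that agree with $y'$ on $E\setminus Q$, let $w'$ be closest to $x$.
Suppose $w'(h)<\min\{x(h),a(h)\}$ for some $h\in Q$, and let $g$ be a partner of $h$ for $(w',x)$.
By optimality and \eqref{eq:star}, $\Delta_B(w';h,g)=\Delta_B(x;g,h)=0$.
Hence $g\in E$ and $m_\rH(x,g)=0$, so $g\in Q$ by (S1).
Then $w'+\chi_h-\chi_g$ is a closer choice, a contradiction.
Thus $w'\ge x\wedge a\ge w$ on $Q$.
\end{proof}

\begin{lemma}\label{lem:output}
Suppose that some allocation is compatible with the input state.
Then Algorithm~\ref{alg:main} outputs a compatible $y$ such that $y\in\Ch_\rD(x\vee y)$ for every compatible $x$.
In the final state, $\Ch_\rD(b)\cap\Ch_B(a)$ is the set of compatible $x$ with $f_\rD(x)=f_\rD(y)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:first} and \ref{lem:second}, the final state has the same compatible allocations as the input.
Let $x$ be one of them.
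By (S0) and Lemma~\ref{lem:basic}(b) with $e=o$, every $w\in\Ch_\rD(b)$ has $|w|\ge|x|$.
Every $w'\in\Ch_B(a)$ has $|w'|\le|x|$.
Otherwise a partner $g$ of $o$ for $(w',x)$ would satisfy $\Delta_B(x;g,o)\ge0$, contrary to \eqref{eq:star}.
Since $y\le y'$ in Line~4, we conclude that $y=y'$.

We show that every $w\in\Ch_\rD(b)\cap\Ch_B(a)$ is compatible.
We have $|w|=|x|$.
No smaller vector is in $\Ch_\rD(b)$, so $m_\rD(w,o)<0$.
Let $e\in V$ be free at $w$ under $a$, and let $g\in V-e$.
From $\Delta_B(w;e,g)\le0$ we get $\Delta_\rH(w;e,g)\le0$.
Suppose $e\in B+o$ and $\Delta_\rH(w;e,g)=0$.
By \eqref{eq:deltaB}, $g\in B+o$ and $w+\chi_e-\chi_g\in\Ch_B(a)$.
For $g=o$ this vector is too large, and for $g\in B$ it violates \eqref{eq:closed}.
Hence $m_\rH(w,e)\le0$, strictly if $e\in B+o$.

It remains to check (S1).
If $w(e)=a(e)$, then $m_\rD(w,e)<0$ by Lemma~\ref{lem:alpha}.
If $w(e)<a(e)$ and $e\in B$, then $m_\rH(w,e)<0$.
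If $w(e)<a(e)$ and $e\notin B$, then $m_\rH(w,e)\le0$, and $m_\rD(w,e)\le0$ because $b(e)=N$.

Thus $y$ is compatible, and $y\in\Ch_\rD(x\vee y)$ because $x\le b$.
Finally, suppose $f_\rD(x)=f_\rD(y)$.
Then $x\in\Ch_\rD(b)$, so $x\le a$.
By \eqref{eq:star} and Lemma~\ref{lem:basic}(a), $x\in\Ch_B(a)$.
\end{proof}

\begin{theorem}\label{thm:find}
In $\min\{N,W\}\cdot{\rm poly}(n,\log N)$ steps, we can find a stable allocation or decide that none exists.
The allocation found maximizes $f_\rD$ among the stable allocations.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:output} to the state $(\Es,0,N\chi_E)$.
\end{proof}

\section{Minimum-Cost Allocations}

We are now also given $c\in\mathbb Z^E$, and we assume that a stable allocation exists.
We first map the stable allocations onto a sublattice of $\mathbb Z^E$.
This lattice can have exponentially long chains.
We then find a sublattice of polynomial height that contains an optimum.

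\subsection{Lattice structure}

For stable allocations $x,x'$, write $x\preceq x'$ if $x\in\Ch_\rD(x\vee x')$.
To \emph{uncross} $(x,x')$ is to choose $y\in\Ch_\rD(x\vee x')$ closest to $x$ and $y'\in\Ch_\rH(x\vee x')$ closest to $x'$.
This operation is symmetric under exchanging $(\rD,x,y)$ with $(\rH,x',y')$.

\begin{lemma}\label{lem:uncross}
The following statements, and their symmetric counterparts, hold.
\begin{enumerate}
\item[\rm(a)] If $y(e)>x(e)$, then $m_\rD(x,e)>0$.
\item[\rm(b)] $\{y(e),y'(e)\}=\{x(e),x'(e)\}$ for every $e\in E$, and $|x|=|x'|=|y|=|y'|$.
\item[\rm(c)] Let $e\in V$. If $m_\rD(y',e)>0$, then some $z\in\{x,x'\}$ has $z(e)=y'(e)$ and $m_\rD(z,e)>0$. If $m_\rD(x,e)<0$ and $m_\rD(x',e)<0$, then $m_\rD(y',e)<0$.
\item[\rm(d)] $y'$ is a stable allocation.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $g$ be a partner of $e$ for $(x,y)$.
The vector $y+\chi_g-\chi_e$ is at most $x\vee x'$ and is closer to $x$ than $y$ is.
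Hence $\Delta_\rD(y;g,e)<0$, and so $\Delta_\rD(x;e,g)>0$.

(b) Let $x(e)\le x'(e)$; the other case is symmetric.
If $y(e)>x(e)$, then $m_\rH(x,e)<0$ by (a) and (S1), so $y'(e)\le x(e)$ by Lemma~\ref{lem:basic}(b).
Therefore $y\wedge y'\le x\wedge x'$, while $y\vee y'\le x\vee x'$.
By (S0) and Lemma~\ref{lem:basic}(b), both $|y|$ and $|y'|$ are at least $\max\{|x|,|x'|\}$.
So all these inequalities are equalities.

(c) For $e\in E$, let $u(e)$ be the minimum of $N$ and the numbers $z(e)$ with $z\in\{x,x'\}$ and $m_\rD(z,e)>0$.
By (S1) and Lemma~\ref{lem:basic}(b), $y'\le u$.

Take any $v\in\Ch_\rD(u)$ and $z\in\{x,x'\}$.
Suppose that $g\in V$ is free at $v$ under $u$ and $v(g)<z(g)$.
Let $h$ be a partner of $g$ for $(v,z)$.
Since $v(h)>z(h)$, the definition of $u$ and (S0) give $m_\rD(z,h)\le0$.
Thus both terms in (EX) are zero.
We may replace $v$ by $v+\chi_g-\chi_h\in\Ch_\rD(u)$, which is closer to $z$.
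The only coordinate that decreases is $h$, and $m_\rD(z,h)=0$.

Perform such replacements as long as possible with $z=x$, and then with $z=x'$.
After the first stage $v\ge x\wedge u$.
After the second, $v\ge x'\wedge u$ and $|v|\le|x'|$.
If $y'(e)>x'(e)$, then $y'(e)=x(e)$, and $m_\rD(x',e)<0$ by the counterpart of (a) and (S1).
The second stage therefore does not decrease $v(e)$.
It follows that $v\ge y'$ at the end, and so $v=y'$.

Hence $y'\in\Ch_\rD(u)$, and Lemma~\ref{lem:basic}(a) gives the first assertion.
Now let $m_\rD(x,e)<0$ and $m_\rD(x',e)<0$.
No replacement decreases the coordinate $e$, so every $v\in\Ch_\rD(u)$ has $v(e)\le y'(e)$.
Since $e=o$ or $u(e)=N$, this gives $m_\rD(y',e)<0$.

(d) By (c) and its proof, $y'\in\dom f_\rD$ and $m_\rD(y',o)<0$.
By Lemma~\ref{lem:basic}(b), $m_\rH(y',o)\le m_\rH(x,o)<0$.
Let $e\in E$ satisfy $m_\rD(y',e)\ge0$ and $m_\rH(y',e)\ge0$.
Some $z\in\{x,x'\}$ has $z(e)\le y'(e)$ and $m_\rD(z,e)\ge0$.
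Indeed, if $y'(e)\ge y(e)$, this follows from (c).
Otherwise take $z$ with $z(e)=y'(e)<y(e)$ and apply Lemma~\ref{lem:basic}(b).
If $m_\rD(y',e)>0$, then (c) lets us choose $z$ with $m_\rD(z,e)>0$.
Lemma~\ref{lem:basic}(b) gives $m_\rH(z,e)\ge m_\rH(y',e)\ge0$.
So (S1) for $z$ implies (S1) for $y'$.
\end{proof}

We record two consequences.
First, $y=x$ if and only if $y'=x'$.
Hence $x\preceq x'$ if and only if $x'\in\Ch_\rH(x\vee x')$.

Second, let $\mu(e)$ be the largest value of $x(e)$ over all stable $x$.
If $x$ is stable and $x(e)<\mu(e)$, then
\begin{equation}\label{eq:sign}
\mathop{\rm sgn}m_\rD(x,e)=-\mathop{\rm sgn}m_\rH(x,e).
\end{equation}
To see this, uncross $(x,x')$, where $x'(e)=\mu(e)$.
If $m_\rH(x,e)<0$, then $y'(e)=x(e)$, so $y(e)>x(e)$ and $m_\rD(x,e)>0$.
The same implication holds with the sides exchanged, and in the remaining case both numbers are zero by (S1).

For a stable allocation $x$, define $\tau(x)\in[-\mu,\mu]$ by
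\[
\tau(x)(e):=(\mu(e)-x(e))\mathop{\rm sgn}m_\rD(x,e).
\]
By \eqref{eq:sign}, exchanging the sides changes the sign of $\tau$.

\begin{lemma}\label{lem:tau}
If $(y,y')$ is obtained by uncrossing $(x,x')$, then $\tau(y)=\tau(x)\wedge\tau(x')$ and $\tau(y')=\tau(x)\vee\tau(x')$.
If $\tau(x)(e)\le\tau(x')(e)$, then $y(e)=x(e)$ and $y'(e)=x'(e)$.
Moreover, $x\preceq x'$ if and only if $\tau(x)\le\tau(x')$.
\end{lemma}
\begin{proof}
Let $z\preceq z'$.
If $\tau(z)(e)>0$, then Lemma~\ref{lem:basic}(a),(b) gives $z(e)\ge z'(e)$ and $m_\rD(z',e)>0$.
Thus $\tau(z)(e)\le\tau(z')(e)$.
The case $\tau(z')(e)<0$ is symmetric, and otherwise $\tau(z)(e)\le0\le\tau(z')(e)$.
So $\tau$ is monotone, and in particular $\tau(y')\ge\tau(x)\vee\tau(x')$.

If $\tau(y')(e)>0$, or if $\tau(x)(e)$ and $\tau(x')(e)$ are both negative, then Lemma~\ref{lem:uncross}(b),(c) shows that $\tau(y')(e)$ equals $\tau(x)(e)$ or $\tau(x')(e)$.
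Otherwise $\tau(y')(e)\le0\le\max\{\tau(x)(e),\tau(x')(e)\}$.
This proves the formula for $\tau(y')$, and the one for $\tau(y)$ is symmetric.

If $y(e)>x(e)$, Lemma~\ref{lem:uncross}(a) gives $\tau(x)(e)=\mu(e)-x(e)>\mu(e)-x'(e)\ge\tau(x')(e)$.
The case $y'(e)>x'(e)$ is symmetric.
This proves the second assertion.
It also shows that $\tau(x)\le\tau(x')$ implies $y=x$, that is, $x\preceq x'$.
\end{proof}

Thus the image $L$ of $\tau$ is a sublattice of $\mathbb Z^E$.
The \emph{class} of $t\in L$ is $\tau^{-1}(t)$, and $\varphi(t)$ denotes the minimum of $c^\top x$ over this class.
Since $y+y'=x+x'$, the function $\varphi$ is submodular on $L$.
Uncrossing also gives the following fact.
\begin{description}
\item[(T)] If $t,t'\in L$ are comparable, then each member of the class of $t$ agrees, outside $\{e\mid t(e)\ne t'(e)\}$, with some member of the class of $t'$.
\end{description}

In the rest of this section, \emph{efficiently} means in time polynomial in $\min\{N,W\}$, $n$, $\log N$, and the bit length of $c$.

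\begin{lemma}\label{lem:oracle}
The vector $\mu$ can be computed efficiently.
Given $t\in[-\mu,\mu]$, we can efficiently find the least $s\in L$ with $s\ge t$, together with a cheapest member of its class, or decide that there is no such $s$.
\end{lemma}
\begin{proof}
Suppose first that $\mu$ is known.
Let $B:=\Es\cup\{e\mid t(e)>0\}$.
Define $(a(e),b(e)):=(\mu(e)+t(e),N)$ if $t(e)\le0$, and $(a(e),b(e)):=(N,\mu(e)-t(e))$ otherwise.
By \eqref{eq:sign} and (S1), the compatible allocations are exactly the stable $x$ with $\tau(x)\ge t$.
By Lemmas~\ref{lem:output} and \ref{lem:tau}, Algorithm~\ref{alg:main} finds a member of the least such class.
The whole class is $\Ch_\rD(b)\cap\Ch_B(a)$ for the final state, and (A2) minimizes $c$ over it.

To test whether $j\le\mu(e)$, run Algorithm~\ref{alg:main} from $(\Es,j\chi_e,N\chi_E)$, and maximize the coordinate $e$ over the final intersection.
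A value at least $j$ certifies $j\le\mu(e)$.
Conversely, let $j\le\mu(e)$.
The state then has the form above, and a stable $x$ with $x(e)=\mu(e)$ is compatible.
Let $x'$ be the output.
If $x'(e)<j$, then $m_\rH(x',e)\le0$.
Uncrossing $(x,x')$ gives $y'(e)=x'(e)$, so $y(e)=\mu(e)$ and $\tau(y)=\tau(x')$.
Hence the test is correct, and binary search finds $\mu(e)$.
\end{proof}

\subsection{Compressing the lattice}

For $t\in[-\mu,\mu]$, define $u(t):=\mu-(t\vee0)$ and $v(t):=\mu+(t\wedge0)$.
By Lemma~\ref{lem:basic}(a), the class of $t\in L$ is contained in $\Ch_\rD(u(t))\cap\Ch_\rH(v(t))$.
The \emph{signature} of $t$ consists of the signs of its coordinates, the numbers $\pi_\rD(u(t))$ and $\pi_\rH(v(t))$, and the sets
\[
\{e\mid\alpha_\rD(u(t))(e)>\mu(e)\},\qquad\{e\mid\alpha_\rH(v(t))(e)>\mu(e)\}.
\]
Each component is monotone in $t$.
Along a chain, a signature therefore never reappears after it has changed, and there are $O(\min\{nN,n^2W\})$ changes.

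\begin{lemma}\label{lem:box}
Let $t\le t'$ be members of $L$ with the same signature, and let $T:=\{e\mid t(e)<t'(e)\}$.
There is a partition of $T$ such that $s\in[t,t']$ belongs to $L$ if and only if $s-t$ is constant on each part.
\end{lemma}
\begin{proof}
By (T), choose $x$ and $x'$ in the classes of $t$ and $t'$ that agree outside $T$.
Let $P:=\{e\in T\mid t(e)<0\}$ and $P':=T\setminus P$, and define $\delta:=t'-t$.
Then $t>0$ on $P'$, and $x'-x$ equals $\delta$ on $P$ and $-\delta$ on $P'$.
For $s\in[t,t']$, define
\[
\Psi(s)(e):=\begin{cases}\alpha_\rD(u(s))(e)-x(e)&(e\in P),\\ x(e)-\alpha_\rH(v(s))(e)&(e\in P').\end{cases}
\]
We regard $s-t$ as a vector on $T$.
By Lemma~\ref{lem:alpha}, $\Psi(s)=s-t$ whenever $s\in L$.
By Lemma~\ref{lem:potential}, $\Psi(s)=A(s-t)$ for a nonnegative integer matrix $A$, whose $P\times P$ and $P'\times P'$ blocks are zero.
In particular, $A\delta=\delta$.

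We show that $A$ is a permutation matrix.
Let $g\in P'$, and let $e$ be a partner of $g$ for $(x',x)$ with respect to $f_\rD$.
Since $|x|=|x'|$, we have $e\in P$.
Now $x+\chi_e-\chi_g\le u(t)-\chi_g$ and $x'+\chi_g-\chi_e\le u(t')+\chi_g$.
By affinity,
\[
F_\rD(u(t)-\chi_g)+F_\rD(u(t')+\chi_g)=f_\rD(x)+f_\rD(x').
\]
Thus (EX) gives $x+\chi_e-\chi_g\in\Ch_\rD(u(t)-\chi_g)$, and $A(e,g)\ge1$ by Lemma~\ref{lem:alpha}.
By symmetry, the columns indexed by $P$ are also nonzero.
Since $\delta$ is positive on $T$ and $A\delta=\delta$, every column sum is $1$ and no row is zero.
So $A$ is a permutation matrix.
We take its cycles as the parts, which proves necessity.

Conversely, let $s\in[t,t']$ satisfy $A(s-t)=s-t$.
Obtain $w$ from $x$ by adding $s-t$ on $P$ and subtracting it on $P'$.
The cycles alternate between $P$ and $P'$, so $|w|=|x|$.
We claim that $w\in\Ch_\rD(u(s))$.
Choose $z\in\Ch_\rD(u(s))$ to minimize the sum, over $e\in V$, of the distance from $z(e)$ to the interval between $x(e)$ and $x'(e)$.
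There are two ways in which this sum could be positive.
\begin{itemize}
\item Suppose $z(e)>\max\{x(e),x'(e)\}$. Then $e\notin P'$, so $e$ is free at $x'$ under $u(t')$. Its partner $h$ for $(x',z)$ is free at $z$ under $u(s)$. Hence $z+\chi_h-\chi_e$ is a better choice.
\item Suppose $z(e)<\min\{x(e),x'(e)\}$. Then $e$ is free at $z$ under $u(s)$. Its partner $h$ for $(z,x)$ is free at $x$ under $u(t)$. Hence $z+\chi_e-\chi_h$ is a better choice.
\end{itemize}
Therefore $z=w$ outside $T$, and $|z|=|w|$.
We also have $z\le u(s)=w$ on $P'$ and $z\le\alpha_\rD(u(s))=w$ on $P$.
So $z=w$, as claimed.
Symmetrically, $w\in\Ch_\rH(v(s))$.

We check that $w$ is stable.
By Lemma~\ref{lem:alpha}, $m_\rD(w,\cdot)<0$ on $P$ and $m_\rH(w,\cdot)<0$ on $P'$.
For $e\in V\setminus T$, Lemma~\ref{lem:basic}(b) gives
\[
m_\rD(w,e)\le m_\rD(x',e),\qquad m_\rH(w,e)\le m_\rH(x,e).
\]
This proves (S0), and it proves (S1) at $e$ unless both right-hand sides are nonnegative.
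In that case $m_\rD(x,e)\ge0$ and $m_\rH(x',e)\ge0$ as well.
This follows from $t(e)=t'(e)$ if $x(e)<\mu(e)$, and from Lemma~\ref{lem:alpha} and the two sets in the signature if $x(e)=\mu(e)$.
By (S1) for $x$ and $x'$, we get $e\notin\Es$, and both right-hand sides are zero.
So $w$ is stable.

Finally, $x\preceq w\preceq x'$, so $\tau(w)\in[t,t']$.
The values of $w$ on $T$ then give $\tau(w)=s$.
\end{proof}

For $e\in E$ and an integer $k\ge-\mu(e)$, let $\rho(e,k)$ be the least $t\in L$ with $t(e)\ge k$, if one exists.
For fixed $e$, these vectors form a chain, indexed by an interval of integers.
Call $k$ \emph{critical} for $e$ if it is an end of this interval, or if the signature of $\rho(e,k)$ differs from that of $\rho(e,k-1)$ or $\rho(e,k+1)$.
Let $G$ be the set of all $\rho(e,k)$ with $k$ critical for $e$.
Then $|G|=O(n\min\{nN,n^2W\})$.
Lemma~\ref{lem:oracle} and binary search compute $G$ efficiently.

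\begin{lemma}\label{lem:generators}
Every maximal minimizer $t^*$ of $\varphi$ is a join of members of $G$.
\end{lemma}
\begin{proof}
The vector $t^*$ is the join of the family $R:=\{\rho(g,t^*(g))\mid g\in E\}$.
Let $\rho=\rho(e,k)$, with $k=t^*(e)$, be a maximal member of $R$.
It suffices to show $\rho\in G$, so suppose otherwise.
Let $k_1<k$ be the largest index below $k$ that is critical for $e$.
Then $t:=\rho(e,k_1)$ and $t':=\rho(e,k+1)$ have the same signature.
Also $t(e)<k$, because $\rho\ne t$.
Let $\Gamma$ be the part containing $e$ in Lemma~\ref{lem:box}.
That lemma shows that $\rho^\pm:=\rho(e,k\pm1)$ equals $\rho\pm\chi_\Gamma$, and that $L\cap[\rho^-,\rho^+]=\{\rho^-,\rho,\rho^+\}$.

For $s\in L$, the vector $(s\vee\rho^-)\wedge\rho^+$ is one of these three.
Hence, for $g\in\Gamma$, the inequality $s(g)\ge\rho(g)$ implies $s\ge\rho$, and $s(g)>\rho(g)$ implies $s(e)>k$.
It follows that $t^*=\rho$ on $\Gamma$, and that every other member of $R$ is strictly below $\rho$ on $\Gamma$.
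Therefore
\[
t^*+\chi_\Gamma=t^*\vee\rho^+\in L,\qquad t^*-\chi_\Gamma=\rho^-\vee\bigvee(R\setminus\{\rho\})\in L.
\]

Let $x^*$ be a cheapest member of the class of $t^*$.
By (T), the classes of $t^*\pm\chi_\Gamma$ contain allocations $x^\pm$ that agree with $x^*$ outside $\Gamma$.
On $\Gamma$, the vectors $t^*$ and $t^*\pm\chi_\Gamma$ have the same nonzero signs, so $x^++x^-=2x^*$.
Thus $x^+$ also has minimum cost, contrary to the maximality of $t^*$.
\end{proof}

\begin{theorem}\label{thm:cost}
A minimum-cost stable allocation, if a stable allocation exists, can be found in time polynomial in $\min\{N,W\}$, $n$, $\log N$, and the bit length of $c$.
\end{theorem}
\begin{proof}
Let $L'$ be the sublattice generated by $G$.
By Lemma~\ref{lem:generators}, it contains a minimizer of $\varphi$.
Represent $t\in L'$ by the set of pairs $(g,k)$ such that $k\in\{\rho(g)\mid\rho\in G\}$ and $k\le t(g)$.
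This gives a family closed under union and intersection, on at most $n|G|$ pairs.
Its smallest and largest members are the meet and the join of $G$.
Every element of $L'$ is a join of meets of members of $G$.
So the smallest member containing $(g,k)$ is the meet of all $\rho\in G$ with $\rho(g)\ge k$.
Lemma~\ref{lem:oracle} evaluates $\varphi$, and (A3) minimizes it.
\end{proof}

\section{Lower Bounds}

Both lower bounds use the following market.
For $i=1,\dots,r$, let $\xi_i$ and $\eta_i$ be strictly increasing sequences of positive integers with $\xi_i(1)\le\eta_i(1)$.
Let $\gamma_i(t)$ be the $t$th smallest term of the two sequences together, counted with multiplicity.
Let $K:=1+\max_i\max\{\xi_i(N),\eta_i(N)\}$.

There are doctors $d_i$ and hospitals $h_i$, with indices modulo $r$, and one more hospital $h_*$.
Each agent holds at most $N$ units in total, and is \emph{full} if it holds exactly $N$.
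The value of a unit to its doctor is $K$ minus the disutility in the table.
\begin{center}
\begin{tabular}{cccc}
contract & agents & disutility of the $j$th unit & value per unit to the hospital\\\hline
$e_i$ & $d_i,h_i$ & $\xi_i(j)$ & $2$\\
$g_i$ & $d_i,h_i$ & $\eta_i(j)$ & $2$\\
$s_i$ & $d_i,h_{i+1}$ & $\xi_i(1)$ & $1$\\
$w$ & $d_1,h_*$ & $\gamma_1(N)$ & $1$
\end{tabular}
\end{center}
Both valuations are separable concave functions with quotas, so they are \Mn-concave.
They are strictly increasing, so (S0) always holds.

\begin{lemma}\label{lem:gadget}
For every choice of $\Es$, this market has a stable allocation if and only if some $t\in\{1,\dots,N-1\}$ satisfies $\gamma_i(t)<\gamma_i(t+1)$ for all $i$.
\end{lemma}
\begin{proof}
Given such a $t$, let $d_i$ hold the $t$ units of $e_i$ and $g_i$ with the least disutility, together with $N-t$ units of $s_i$.
All $d_i$ and $h_i$ are full.
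Any further unit of $e_i$, $g_i$, or $w$ has larger disutility than every unit its doctor holds, so $m_\rD<0$ for these contracts.
A further unit of $s_i$ would displace a unit of value $2$, so $m_\rH(x,s_i)<0$.
This allocation $x$ is super-stable.

Conversely, let $x$ be stable.
Whatever $h_i$ holds, one of $e_i,g_i$ has $m_\rH\ge0$.
So every doctor is full.
If $h_{i+1}$ is not full, then $m_\rD(x,s_i)<0$.
No unit of $d_i$ has smaller disutility than a unit of $s_i$, so $x(s_i)=N$, and $h_{i+1}$ is full after all.
Thus all $h_i$ are full, and $x(w)=0$.
It follows that $t:=x(e_i)+x(g_i)=N-x(s_i)$ does not depend on $i$.

If $t=0$, then $e_1$ violates (S1).
If $t=N$, then $d_1$ holds a unit of disutility at least $\gamma_1(N)$, and $w$ violates (S1).
Hence $0<t<N$.
Both $e_i$ and $g_i$ now have $m_\rH>0$, and therefore $m_\rD<0$.
So every unused term of $\xi_i,\eta_i$ exceeds every used term, which means $\gamma_i(t)<\gamma_i(t+1)$.
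\end{proof}

\begin{theorem}\label{thm:hard}
The following hold both for super-stability and for strong stability.
\begin{enumerate}
\item[\rm(a)] Existence is NP-complete for separable quadratic valuations with quotas, given in binary.
\item[\rm(b)] For $n=7$ and $W=\Theta(N)$, every deterministic algorithm that decides existence needs at least $\lfloor(N-1)/2\rfloor$ evaluations of $f_\rD$ in the worst case.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Conditions (S0) and (S1) can be checked directly, so the problem is in NP.
The following problem is NP-complete~\cite[Problem AN2]{GJ79}: given integers $1\le q_i\le p_i$, decide whether some integer $t$ satisfies $t\not\equiv q_i\pmod{p_i}$ for all $i$.
We may assume $p_i\ge2$.
Set
\[
N:=1+\prod_ip_i,\qquad\xi_i(j):=j,\qquad\eta_i(j):=q_i+(j-1)(p_i-1).
\]
The valuations are then quadratic, and $\gamma_1(N)$ can be computed by binary search.
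The two occurrences of the value $\eta_i(j)$ occupy the positions $q_i+(j-1)p_i$ and $q_i+(j-1)p_i+1$ of $\gamma_i$.
Thus, for $t\ge1$, we have $\gamma_i(t)=\gamma_i(t+1)$ if and only if $t\equiv q_i\pmod{p_i}$.
Lemma~\ref{lem:gadget} finishes the reduction.

(b) Let $r=2$, $\xi_1(j)=\eta_1(j)=\xi_2(j)=3j$, and $\eta_2(j)=3j+3$.
Then $\gamma_1$ has a tie at every odd $t$, and $\gamma_2$ has a tie at every even $t$.
So no stable allocation exists.
For any $j$ with $2\le2j\le N-1$, increase $\eta_2(j)$ by one and decrease $\eta_2(j+1)$ by one, keeping $K$ fixed.
This removes the tie at $t=2j$, so a stable allocation appears.
The change affects $f_\rD(y)$ only when $y(g_2)=j$.
On the unchanged market, a correct algorithm must therefore query such a vector for every such $j$.
\end{proof}

\appendix

\section{Polymatroids with Ties}\label{app}

For ${\rm S}\in\{\rD,\rH\}$, let $P_{\rm S}\subseteq[0,N]^E$ be an integral polymatroid given by its rank function, and let $\succsim_{\rm S}$ be a transitive and complete relation on $E$.
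Define $\omega_{\rm S}(e):=|\{g\in E\mid e\succsim_{\rm S}g\}|$.
Let $f_{\rm S}(x):=\omega_{\rm S}^\top x$ on the integer points of $P_{\rm S}$, and let $f_{\rm S}:=-\infty$ elsewhere.
These are strictly increasing valuations with $W\le n$.

We have $m_{\rm S}(x,e)<0$ exactly when $x+\chi_e\notin P_{\rm S}$ and every $g\in E-e$ with $x+\chi_e-\chi_g\in P_{\rm S}$ is strictly better than $e$.
For matroids and $e\notin I$, this says that $e$ is spanned by $I$ and is worse than all other elements of its fundamental circuit.
So $\Es=E$ gives the problem of \cite{K20}, and a general $\Es$ gives that of \cite{K26}.
For strict orders we obtain the integral stable allocations of \cite{IY20}.

\begin{theorem}\label{thm:poly}
For two integral polymatroids with weak orders, a minimum-cost stable allocation can be found in polynomial time if a stable allocation exists.
Existence can be decided, and a stable allocation found, with ${\rm poly}(n)$ rank evaluations and arithmetic operations, where integer division counts as one operation.
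\end{theorem}
\begin{proof}
Submodular function minimization evaluates $f_{\rm S}$, so the first assertion follows from Theorem~\ref{thm:cost}.
For the second, we remove the three sources of the factor $\log N$.

First, every valuation used by Algorithm~\ref{alg:main} is a positive linear function on a polymatroid.
The greedy algorithm and submodular function minimization therefore replace (A1).

Second, $\Ch_\rD(b)$ and $\Ch_B(a)$ are the integer points of base polytopes whose rank functions can be evaluated in the same way.
Minimizing the excess amounts to maximizing $|y\wedge y'|$.
This is polymatroid intersection, which is solvable in strongly polynomial time~\cite[Chapter~47]{S03}.

Third, consider Line~6 of Algorithm~\ref{alg:close}.
As a function of $\lambda$, the number $\sigma(z+\lambda\chi_\Gamma)$ is a signed sum of $O(n^2)$ functions $\psi(\lambda)=F_h(u\pm\lambda\chi_Y)$ with $Y\subseteq E$.
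By the proof of Lemma~\ref{lem:potential}, each $\psi$ is concave, with integer slopes of absolute value $O(n^2)$.
To find the end of its first linear piece, start with the largest admissible $\lambda$.
While $\psi(\lambda)$ lies below the line of that piece, intersect this line with the line through the points of the graph at $\lambda-1$ and $\lambda$, and round the abscissa down to obtain the next $\lambda$.
By concavity, we never pass the end of the piece, and the slope $\psi(\lambda)-\psi(\lambda-1)$ strictly increases in each iteration.
So $O(n^2)$ iterations suffice.
Repeating this finds all breakpoints of all the functions $\psi$, and hence the required $\lambda$.
\end{proof}

\end{document}
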